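\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathpazo,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\odd}{\mathcal{H}^{odd}}
\newcommand{\even}{\mathcal{H}^{even}}
\newcommand{\hyp}{\mathcal{H}^{hyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title[Spin parity of the Aougab-Menasco-Nieland origamis]{A short proof of the spin parity theorem for the Aougab-Menasco-Nieland origamis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Menasco and Nieland built factorially many origamis in the minimal stratum with one horizontal cylinder, one vertical cylinder and the least possible number of squares. Aougab, Friedman-Brown, Jeffreys and Ma determined how these origamis are distributed among the connected components of the stratum.

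We give a short proof of their theorem. The spin parity is read off from a signed count of the subwords of the gluing word, and almost all terms of this count cancel. What remains is the sign of one permutation in odd genus, and a sum over four binary variables in even genus.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{origami} is a translation surface made by gluing finitely many unit squares, right sides to left sides and top sides to bottom sides. In genus $g$, the translation surfaces with only one cone point form the \emph{minimal stratum} $\calH(2g-2)$, and an origami in this stratum has at least $2g-1$ squares. It is called a \emph{minimal $[1,1]$-origami} if it has exactly $2g-1$ squares, one horizontal cylinder and one vertical cylinder.

For $g\geq 4$ the stratum has three connected components, $\hyp(2g-2)$, $\odd(2g-2)$ and $\even(2g-2)$, the last two being told apart by spin parity. Jeffreys~\cite{J} showed that every non-hyperelliptic component contains a minimal $[1,1]$-origami. Aougab, Menasco and Nieland~\cite{AMN} constructed factorially many minimal $[1,1]$-origamis in each genus $g\geq 3$, which we call the \emph{AMN origamis}. Their components were identified by Aougab, Friedman-Brown, Jeffreys and Ma.

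\begin{theorem}[{\cite[Theorem 1.2]{AFJM}}]\label{thm:main}
For odd $g\geq 3$, each of the $(g-2)!$ AMN origamis of genus $g$ has odd spin parity and lies in $\odd(2g-2)$.

For even $g\geq 4$, there are $(g-3)(g-3)!$ AMN origamis of genus $g$. Exactly
\[\Big(\frac g2-1\Big)\Big(\frac g2-2\Big)(g-4)!\]
of them have even spin parity and lie in $\even(2g-2)$. The other $\frac14\big(3(g-3)^2+1\big)(g-4)!$ have odd spin parity and lie in $\odd(2g-2)$.
\end{theorem}

The proof in~\cite[Section 5]{AFJM}, which is the only one we know of, builds symplectic bases by repeated orthogonalisation. In odd genus it shows that certain moves preserve the parity, connects all of the origamis by these moves, and computes one example. In even genus it follows a basis through a three-step surgery, with several cases, and finishes with a binomial sum. The purpose of this paper is to prove Theorem~\ref{thm:main} by one direct calculation, using no result of~\cite{AFJM}.

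\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

An origami made from one row of squares is described by the word of labels along its bottom. Its spin parity is odd precisely when this word has more even subwords than odd ones (Lemma~\ref{lem:count}). The word of an AMN origami consists almost entirely of adjacent pairs of letters $i+1,i$, and only the subwords that take exactly one letter from each pair survive cancellation (Lemma~\ref{lem:key}). In odd genus every letter is in a pair, and the answer is the sign of a product of two cycles of equal length. In even genus four letters are left over, and we sum over them.

\subsection{Connection to earlier work}

It is classical that the Arf invariant of a quadratic form is the value that the form takes most often. De Mourgues and Sportiello~\cite[Section 1.4.2]{DS} use this to write spin parity as a signed sum over subsets of a permutation diagram, and they manipulate that sum by grouping its terms. Lemma~\ref{lem:count} is a version of their formula, written in the homology basis of Zorich~\cite[Appendix C]{Z}. Removing the two outer letters of a permutation, as we do in its proof, also appears in the work of Delecroix~\cite{D} and Fickenscher~\cite{F}.

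The observation that the two curves of a pair meet all other basis curves alike is made in~\cite[Subsection 5.2]{AFJM}, where it is also remarked that exchanging two pairs changes the parity. The criterion in Proposition~\ref{prop:even} is that of~\cite[Subsection 5.7]{AFJM}. Our contribution is the cancellation argument that gives these parities directly, and the resulting count.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the background and Section~\ref{sec:AMN} describes the AMN origamis. In Section~\ref{sec:spin} we prove Theorem~\ref{thm:main}, and then apply the same method to the three further families of~\cite[Theorem 1.3]{AFJM}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g\geq 3$ and $n=2g-1$.

\subsection{Spin parity}

Let $X\in\calH(2g-2)$. For a smooth simple closed curve $\gamma$ missing the cone point, let $\ind(\gamma)$ be the number of turns made by its tangent relative to the horizontal. There is a function $\Phi:H_1(X,\F_2)\to\F_2$ satisfying
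\[\Phi([\gamma])=\ind(\gamma)+1,\qquad \Phi(c+c')=\Phi(c)+\Phi(c')+c\cdot c',\]
and the \emph{spin parity} of $X$ is its Arf invariant $\varphi=\sum_{i=1}^g\Phi(\alpha_i)\Phi(\beta_i)$, where $\{\alpha_i,\beta_i\}$ is any symplectic basis; see~\cite{Jo} and~\cite[Section 3]{KZ}. By Kontsevich and Zorich~\cite[Theorems 1 and 2]{KZ}, a surface outside $\hyp(2g-2)$ lies in $\odd(2g-2)$ if $\varphi=1$ and in $\even(2g-2)$ if $\varphi=0$.

For $\lambda,\mu\in\F_2$ we have $\sum_{x,y\in\F_2}(-1)^{xy+\lambda x+\mu y}=2(-1)^{\lambda\mu}$, because summing over $x$ forces $y=\lambda$. Multiplying over the $g$ planes of a symplectic basis gives
\begin{equation}\label{eq:gauss}
\sum_{c\in H_1(X,\F_2)}(-1)^{\Phi(c)}=2^g(-1)^{\varphi}.
\end{equation}

\subsection{Origamis and their words}\label{subsec:words}

Let $\sigma=(1,2,\ldots,n)$ and let $\tau$ be a permutation of $\{1,\ldots,n\}$. The origami $O=(\sigma,\tau)$ is a row of $n$ squares, closed up into a cylinder, with the top of square $i$ glued to the bottom of square $\tau(i)$. Give this side the label $i$. The top row of labels is then $1,\ldots,n$ and the \emph{bottom row} is $\tau^{-1}(1),\ldots,\tau^{-1}(n)$. The \emph{word} $w$ of $O$ is the arrangement of $2,\ldots,n$ obtained by reading the bottom row cyclically, starting just after the label $1$. Two letters of a word \emph{cross} if the larger is to the left of the smaller.

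Suppose that $O\in\calH(2g-2)$. An Euler characteristic count shows that every corner of every square is then the cone point. Cut the cylinder along a straight segment joining the left endpoints of the two copies of side $1$, and label this segment $0$. We get a parallelogram whose top reads $1,2,\ldots,n$ and whose bottom reads $1,w$. For $0\leq i\leq n$, let $c_i$ be the simple closed geodesic that joins the midpoints of the two copies of side $i$ inside the parallelogram.

Each side is a closed loop in $O$, and $c_i$ meets side $i$ once and misses the other sides. Hence the $2g$ curves $c_i$ form a basis of $H_1(O,\F_2)$, and the sides form the dual basis. Each $c_i$ is straight, so $\Phi(c_i)=1$. The curve $c_0$ meets every other $c_i$ once, and $c_1$ meets only $c_0$. For distinct $i,j\geq2$, we have $c_i\cdot c_j=1$ if and only if $i$ and $j$ cross in $w$.

\subsection{Hyperellipticity}

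The following is a special case of~\cite[Theorem 1.1]{J}. We include the short argument.

\begin{lemma}\label{lem:hyp}
No minimal $[1,1]$-origami $(\sigma,\tau)$ lies in $\hyp(2g-2)$.
\end{lemma}

\begin{proof}
A hyperelliptic involution has derivative $-I$, so it acts on the horizontal cylinder as a half-turn. Thus, for some constant $t$, it takes the top of square $i$ to the bottom of square $t-i$ modulo $n$. It also acts trivially on $H_1(O,\F_2)$, where the sides have distinct classes, so it maps each horizontal side to itself. Therefore $\tau(i)\equiv t-i$ and $\tau^2=1$. This is impossible, as $\tau$ is an $n$-cycle.
\end{proof}

\section{The construction of Aougab-Menasco-Nieland}\label{sec:AMN}

We describe the origamis by their bottom rows, following~\cite[Section 3]{AFJM}. That they are minimal $[1,1]$-origamis in $\calH(2g-2)$ is proved in~\cite[Section 4]{AMN}. For $a\geq1$, write $B_a$ for the two-letter word $2a+1,\,2a$.

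\subsection{Odd genus}\label{subsec:AMN-odd}

Let $g$ be odd. The label $1$ goes in position $3$ of the bottom row. The other positions form $g-1$ slots: slot $1$ consists of positions $1,2$, and slot $b\geq2$ consists of positions $2b,2b+1$. One places $B_1$ in some slot $j_1\neq1$, then $B_{j_1}$ in some empty slot $j_2\neq1$, and so on, until $B_{j_{g-2}}$ has to go in slot $1$.

In other words, one chooses an arbitrary $(g-1)$-cycle $\pi=(1,j_1,\ldots,j_{g-2})$ on $\{1,\ldots,g-1\}$ and places $B_a$ in slot $\pi(a)$. There are $(g-2)!$ choices, and the word of the origami is
\begin{equation}\label{eq:word-odd}
w=B_{\pi^{-1}(2)}\,B_{\pi^{-1}(3)}\cdots B_{\pi^{-1}(g-1)}\,B_{\pi^{-1}(1)}.
\end{equation}

\subsection{Even genus}\label{subsec:AMN-even}

Let $g$ be even. Start from the AMN origami of genus $g-1$ given by a $(g-2)$-cycle $\pi$, and call its vertical permutation $\eta$. Choose $k\in\{3,5,\ldots,2g-3\}$ with $\eta(k)\neq1$.\footnote{The upper limit $g-3$ in~\cite[Subsection 3.2]{AFJM} is a misprint; compare the example there and~\cite[Subsection 6.1]{AFJM}.} Append $2g-1,\,2g-2$ to the bottom row, and then exchange the labels $k$ and $2g-2$ in that row.

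Write $k=2a+1$ and $b=\pi(a)$. The condition on $k$ says that $b\neq1$, and then $\eta(k)=2b$. So there are $(g-3)(g-3)!$ choices of $(\pi,a)$. With the notation
\[p=2a,\qquad q=2a+1,\qquad r=2g-2,\qquad s=2g-1,\]
the word of the origami is
\begin{equation}\label{eq:word-even}
w=B_{\pi^{-1}(2)}\cdots B_{\pi^{-1}(b-1)}\;\;r\,p\;\;B_{\pi^{-1}(b+1)}\cdots B_{\pi^{-1}(g-2)}\;\;s\,q\;\;B_{\pi^{-1}(1)}.
\end{equation}

\begin{example}
The cycle $\pi=(1,2,3,4)$ gives the bottom row $9,8,1,3,2,5,4,7,6$ in genus five. Choosing $a=2$, so that $b=3$, gives the bottom row $9,8,1,3,2,10,4,7,6,11,5$ in genus six. Its word is $B_1,10,4,B_3,11,5,B_4$.
\end{example}

\begin{lemma}\label{lem:distinct}
In each genus, different choices give different origamis.
\end{lemma}

\begin{proof}
The choices can be read off from $\tau$. Two pairs $(\sigma,\tau)$ and $(\sigma,\tau')$ give the same origami only if a power of $\sigma$ conjugates $\tau$ to $\tau'$. As in~\cite[Subsection 4.1]{AFJM}, we look at the set $D(\tau)=\{i\in\Z/n:\tau(i)\equiv i+2\}$, which such a conjugation translates onto $D(\tau')$.

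The labels in positions $1$ and $2$ are odd and even respectively, so they are not in $D(\tau)$. In the remaining positions, the only labels with the same parity as their position are $1$ and, in even genus, $q$ and $r$. It follows that $D(\tau)=\{1\}$, unless $g$ is even and $q=2g-3$, when $D(\tau)=\{1,2g-3\}$. Comparing sizes gives $D(\tau)=D(\tau')$. Since $n$ is odd, only the trivial translation preserves a set of size one or two. Hence $\tau=\tau'$.
\end{proof}

\section{Spin parity calculations}\label{sec:spin}

\subsection{A signed count of subwords}

A \emph{subword} of $w$ is obtained by keeping any subset of its letters, possibly empty, in their given order. We identify a subword with its set of letters. Its \emph{sign} is $+1$ or $-1$ according as it has an even or odd number of crossings, so it is the sign of the permutation that sorts it. Put
\[G(w)=\sum_{u\subseteq w}\sgn(u).\]

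\begin{lemma}\label{lem:count}
Let $w$ be the word of an origami $(\sigma,\tau)\in\calH(2g-2)$. Then $G(w)=2^{g-1}$ if the spin parity is odd, and $G(w)=-2^{g-1}$ if it is even.
\end{lemma}

\begin{proof}
Put $t=x_1+\cdots+x_n$. By Subsection~\ref{subsec:words},
\[\Phi(x_0c_0+\cdots+x_nc_n)=x_0+t+x_0t+\sum_{\{i,j\}\text{ crossing in }w}x_ix_j.\]
Use $x_0,t,x_2,\ldots,x_n$ as coordinates in~\eqref{eq:gauss}. The sum over $x_0,t$ contributes a factor $-2$, and the sum over $x_2,\ldots,x_n$ contributes $G(w)$. Thus $2^g(-1)^\varphi=-2G(w)$.
\end{proof}

\subsection{The key lemma}

A \emph{pair} in $w$ consists of two adjacent letters of the form $i+1,\,i$.

\begin{lemma}\label{lem:key}
Fix $m$ disjoint pairs in $w$. Let $e$ be the subword formed by the smaller letter of each pair, and let $R$ be the set of letters in none of the pairs. Then
\[G(w)=2^m\sum_{T\subseteq R}\sgn(e\cup T).\]
\end{lemma}

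\begin{proof}
The two letters of a pair cross each other, and any third letter crosses both of them or neither. So adding a whole pair to a subword that misses it reverses the sign. Hence the subwords containing both letters of the pair cancel against those containing neither. Replacing one letter of the pair by the other preserves the sign. We may therefore sum only over the subwords containing the smaller letter and not the larger, at the cost of a factor $2$. Now do this for each pair in turn.
\end{proof}

\subsection{Odd genus AMN origamis}

\begin{proposition}\label{prop:odd}
Every AMN origami of odd genus has odd spin parity.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} to the $g-1$ pairs of~\eqref{eq:word-odd}. Here $R$ is empty, so $G(w)=2^{g-1}\sgn(e)$. Halving the letters of $e$ gives
\[\pi^{-1}(2),\ \pi^{-1}(3),\ \ldots,\ \pi^{-1}(g-1),\ \pi^{-1}(1),\]
which is the list of values of the permutation $\pi^{-1}\circ(1,2,\ldots,g-1)$. A product of two cycles of the same length is even. So $\sgn(e)=1$, and the parity is odd by Lemma~\ref{lem:count}.
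\end{proof}

\subsection{Even genus AMN origamis}

\begin{proposition}\label{prop:even}
The AMN origami of even genus given by $(\pi,a)$ has even spin parity if and only if $a$ is even and $b=\pi(a)$ is odd; that is, if and only if $k\equiv1$ and $\eta(k)\equiv2$ modulo $4$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} to the $g-3$ pairs $B_j$ of~\eqref{eq:word-even}, so that $R=\{p,q,r,s\}$. The crossings within $R$ are $\{p,r\}$, $\{r,q\}$ and $\{q,s\}$. For $\ell\in R$, let $d_\ell\in\F_2$ be the parity of the number of letters of $e$ that cross $\ell$. Encoding $T\subseteq R$ by its indicator $x\in\F_2^R$, we get
\[G(w)=2^{g-3}\sgn(e)\sum_{x}(-1)^{x_p(x_r+d_p)+x_s(x_q+d_s)+x_qx_r+d_qx_q+d_rx_r}.\]
Summing over $x_p$ and $x_s$ forces $x_r=d_p$ and $x_q=d_s$, and gives a factor $4$. Thus
\begin{equation}\label{eq:four}
G(w)=2^{g-1}\sgn(e)\,(-1)^{d_pd_s+d_qd_s+d_pd_r}.
\end{equation}

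A letter of $e$ crosses $\ell$ when it is either smaller than $\ell$ or to the left of $\ell$, but not both. So $d_\ell$ is the sum modulo $2$ of the two counts below, which are read off from~\eqref{eq:word-even}. Recall that $g$ is even.
\[
\begin{array}{l|cccc}
\ell & p & q & r & s\\ \hline
\text{letters of $e$ smaller than $\ell$} & a-1 & a-1 & g-3 & g-3\\
\text{letters of $e$ to the left of $\ell$} & b-2 & g-4 & b-2 & g-4\\ \hline
d_\ell & a+b+1 & a+1 & b+1 & 1
\end{array}
\]
The subword $e\cup\{p\}$ consists of the even letters in the word of the genus $g-1$ origami, in their original order. It has sign $+1$ by the proof of Proposition~\ref{prop:odd}, so $\sgn(e)=(-1)^{d_p}$. As $d_s=1$, the total exponent of $-1$ in~\eqref{eq:four} is
\[d_q+d_pd_r\equiv(a+1)+(a+b+1)(b+1)\equiv(a+1)b\pmod 2.\]
By Lemma~\ref{lem:count}, the parity is even exactly when $(a+1)b$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
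By Lemma~\ref{lem:distinct}, counting origamis is the same as counting choices. By Lemma~\ref{lem:hyp}, the component of each origami is determined by its spin parity. The odd genus case is then Proposition~\ref{prop:odd}.

Let $g$ be even. The set $\{1,\ldots,g-2\}$ contains $\frac g2-1$ even numbers $a$ and $\frac g2-2$ odd numbers $b\neq1$. For each such $a$ and $b$, exactly $(g-4)!$ of the $(g-2)$-cycles send $a$ to $b$. By Proposition~\ref{prop:even}, there are $(\frac g2-1)(\frac g2-2)(g-4)!$ origamis of even parity. The number of odd parity is therefore
\[\Big((g-3)^2-\frac{(g-3)^2-1}{4}\Big)(g-4)!=\frac14\big(3(g-3)^2+1\big)(g-4)!.\qedhere\]
\end{proof}

\subsection{Generalised constructions}

This subsection is not needed for Theorem~\ref{thm:main}. Three more families of minimal $[1,1]$-origamis are constructed in~\cite[Section 4]{AFJM}. We take their construction as given and recompute their parities. Their words are
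\[8,7,5,4,v,9,6\ \ (g\geq5\text{ odd}),\qquad 5,7,v,4,6\ \ (g\text{ even}),\qquad 6,4,v,7,5\ \ (g\text{ even}).\]
Here $v$ consists of $B_1$ and the pairs $B_j$ with $j\geq5$ in the first family, or $j\geq4$ in the other two. These $m$ pairs are placed by the rule of Subsection~\ref{subsec:AMN-odd}, with the leftmost slot of $v$ filled last, so they are ordered by an $m$-cycle. In each case $m$ is odd, so the even letters of $v$ form a word of sign $+1$. A letter to the left of $v$ crosses one pair of $v$, namely $B_1$. A letter to the right of $v$ crosses the other $m-1$ pairs, an even number.

In the first family, $8,7$ and $5,4$ are also pairs. Then $\sgn(e)=-1$, $R=\{6,9\}$ and $d_9=0$. The terms of Lemma~\ref{lem:key} with $6\in T$ cancel, so $G(w)=-2^{g-1}$ and the parity is even.

In the other two families $\sgn(e)=1$, and~\eqref{eq:four} applies, since its derivation uses only the crossings within $R$. In the second family take $(p,q,r,s)=(5,7,4,6)$. Then $(d_p,d_q,d_r,d_s)=(1,1,0,0)$ and the parity is odd. In the third take $(p,q,r,s)=(4,5,6,7)$. Then $(d_p,d_q,d_r,d_s)=(1,0,1,0)$ and the parity is even. These are the parities asserted in~\cite[Theorem 1.3]{AFJM}.

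\end{document}
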